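# Special Lagrangian 4-folds in $\mathbb C^4$ whose fundamental cubic has more than two symmetries

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the special Lagrangian 4-folds in $\mathbb C^4$ whose fundamental cubic has, at every point, an $SO(4)$-stabilizer with more than two elements. They form five families. This completes the classification begun by Ionel for every stabilizer except $\mathbb Z_2$. In particular, we identify her $O(2)$, $D_3$ and $\mathbb Z_3$ families and settle the case of the Klein four-group, which is part of her open problem. We show that $\mathbb Z_2$ also occurs, but we do not classify that case.

## 1. Introduction

A Lagrangian submanifold $L\subset\mathbb C^4$ is *special Lagrangian* (SL) if $\Omega=dz_1\wedge\dots\wedge dz_4$ has constant phase along it [HL]. We allow any phase, and congruence refers to $U(4)\ltimes\mathbb C^4$. The second fundamental form of $L$ is encoded by a traceless cubic form $C$ on $L$, the *fundamental cubic*.

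Bryant [B] classified the SL 3-folds whose cubic has a nontrivial stabilizer in $SO(3)$ at every point. Ionel [I] took up dimension 4 and settled many cases. Three remained unfinished:

- an $O(2)$ family, whose structure equations were not integrated;
- a $\mathbb Z_3$ family and a $D_3$ family, which were only partly described;
- the general case of a stabilizer containing $\mathbb Z_2$, including $\mathbb Z_2\times\mathbb Z_2$, which was posed as an open problem.

Later, Dillen, Scharlach, Schoels and Vrancken [DSSV] found that examples were missing from the case $SO(2)\ltimes S_3$, and completed that case. I know of no other progress on the four-dimensional problem.

**Theorem 1.1.** *Let $L\subset\mathbb C^4$ be a connected SL 4-fold. The $SO(4)$-stabilizer of $C$ has more than two elements at every point if and only if, near each point of a dense open subset, $L$ is congruent to an open piece of one of the following.*

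**I.** *A Lagrangian 4-fold that is a complex surface for a constant orthogonal complex structure anticommuting with the standard one.*

**II.** *An SL 4-fold on which the kernel of $C$ has dimension at least 2.*

**III.** *The image of $(w_1\varphi,w_2)$. Here $\varphi$ is a minimal Legendrian surface in $S^5\subset\mathbb C^3$, and $(w_1,w_2)$ is a Lagrangian surface in $\mathbb C^*\times\mathbb C$ on which $\operatorname{Im}(w_1^2\,dw_1\wedge dw_2)=0$.*

**IV.** *The image of $\gamma\varphi$. Here $\gamma$ is a curve in $\mathbb C^*$ with $\operatorname{Im}\gamma^4$ constant, and $\varphi$ is a Legendrian 3-fold in $S^7$ whose cone is of type II.*

**V.** *A family of evolving quadrics, of one of the forms*
$$\Big\{(w_1y_1,\dots,w_4y_4):\ \sum_{j\le4} m_jy_j^2=c\Big\},\qquad \dot w_j=m_j\prod_{k\ne j}\bar w_k,$$
$$\Big\{(w_1y_1,w_2y_2,w_3y_3,y_4+\beta):\ \sum_{j\le3} m_jy_j^2+2y_4=0\Big\},\qquad \dot w_j=m_j\prod_{k\ne j}\bar w_k,\quad \dot\beta=\bar w_1\bar w_2\bar w_3 .$$
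*Here $y\in\mathbb R^4$, the $m_j$ and $c$ are real constants, and $w_j\neq0$ and $\beta$ are complex functions of $t$.*

The constructions themselves are known. Types I and IV occur in [I]; see also [Ha] for the construction in IV. The non-flat submanifolds of type II are classified in [DSSV]. Type III is a construction of Castro and Urbano [CU]. Type V is due to Lawlor [La], Harvey and Joyce [J]. What is new is that the list is complete.

In Section 2 we check the examples and prove two integration results. Section 3.1 reduces the problem to four finite groups. Section 3.2 treats elements of order 3, and shows that Ionel's unfinished $\mathbb Z_3$ and $D_3$ families are of type III. Warped products arise similarly for three-dimensional affine hypersurfaces [SV]. Section 3.3 gives a short proof of Ionel's nonexistence result for order 5. Section 3.4 contains the main step, the Klein four-group, and shows along the way that the $O(2)$ family is of type V. Section 3.5 assembles the proof, and Section 3.6 concerns $\mathbb Z_2$. The proofs do not use the structure equations computed in [I].

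## 2. Special Lagrangian geometry

### 2.1 Structure equations

Let $J$ be multiplication by $i$ on $\mathbb C^4$, and let $D$ be the flat connection. For tangent fields write
$$D_XY=\nabla_XY+JA_XY,\qquad C(X,Y,Z)=\langle A_XY,Z\rangle .$$
The kernel of $C$ is $\{X:A_X=0\}$. The Codazzi equation says that
$$Q(X,Y,Z,W):=(\nabla_XC)(Y,Z,W)$$
is totally symmetric. The Gauss equation is $R(X,Y)=[A_X,A_Y]$. For an orthonormal frame with $\gamma_{jk}=\langle\nabla e_j,e_k\rangle$, it reads
$$d\gamma_{jk}(X,Y)=\sum_m(\gamma_{jm}\wedge\gamma_{mk})(X,Y)+\langle A_Ye_j,A_Xe_k\rangle-\langle A_Xe_j,A_Ye_k\rangle. \tag{1}$$

A traceless cubic on a plane has the form $\operatorname{Re}(\alpha z^3)$. It is invariant under rotation by $2\pi/3$, and its kernel is zero unless $\alpha=0$.

All our data are real analytic. We freely *shrink* $L$ to a smaller connected open set, so that each function considered vanishes either identically or nowhere.

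### 2.2 Examples

**Example 1.** In type I, let $I$ be the second complex structure. Then $L$ is minimal, hence SL. Each $A_X$ anticommutes with $I$, so $C$ is invariant under $\exp(2\pi I/3)$. Products of two SL surfaces in $\mathbb C^2$ are of this type. In type II, $C$ is a traceless cubic on a plane, so it too has a symmetry of order 3.

**Example 2.** Let $k=2$ or $3$. Take a Legendrian immersion $\varphi:N^k\to S^{2k+1}$ and an immersion $w=(w_1,w_2):M^{4-k}\to\mathbb C^*\times\mathbb C^{3-k}$, omitting $w_2$ if $k=3$. Then $x=(w_1\varphi,w_2)$ is Lagrangian exactly when $w$ is. Its phase is, up to sign, the product of the phase of $w_1^k\,dw_1\wedge dw_2$ on $M$ and the phase of the cone over $\varphi$. So $x$ is SL exactly when both phases are constant.

Put $E=TM$ and $F=TN$. Differentiating $x$ twice gives
$$C(E,E,F)=0,\qquad C(X,Y,Z)=\langle X,Y\rangle\langle v,Z\rangle\quad(X,Y\in F,\ Z\in E) \tag{2}$$
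for some $v\in E$. It also shows that $C|_F$ is a multiple of the cubic of $\varphi$. In types III and IV, $C|_F$ is a traceless cubic on a plane. Rotation of that plane by $2\pi/3$ preserves $C$.

**Example 3.** In type V, each hypersurface $t=\text{const}$ is a quadric in a Lagrangian 4-plane. The velocity $\partial_t$ equals $\prod\bar w_j$ times a normal vector of the quadric in that plane. Hence $L$ is SL wherever it is immersed.

The unit normal $e_0$ of the quadric in $L$ is therefore a complex multiple of its unit normal in the plane, with a factor constant along the quadric. It follows that $C$ vanishes on $e_0^\perp$ and that $C(e_0,e_0,e_0^\perp)=0$. In a suitable coframe,
$$C=a_0\omega_0^3+3\omega_0\sum_{j=1}^3 a_j\omega_j^2,$$
which is invariant under $\mathbb Z_2\times\mathbb Z_2$.

### 2.3 Two integration results

**Lemma 2.1.** *Let $TL=E\oplus F$ be an orthogonal splitting that satisfies (2), with $k=\operatorname{rank}F\in\{2,3\}$. Suppose that $E$ is totally geodesic, and that $(\nabla_XY)^E=\langle X,Y\rangle h$ for $X,Y\in F$. Put $H=h+Jv$. If $H\equiv0$, then $L$ is locally a product. If $H$ has no zeros, then $L$ is locally as in Example 2.*

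**Proof.** Let $\mathcal E=E\oplus JE$ and $\mathcal F=F\oplus JF$. Let $f_j$ be an orthonormal frame of $F$, with dual forms $\omega_j$. The hypotheses say that $(df_j)^{\mathcal E}=\omega_jH$. If $H\equiv0$, then $\mathcal E$ and $\mathcal F$ are constant and $L$ is a product.

Suppose $H\neq0$. The $\mathcal E$-component of $d(df_j)=0$ gives $\omega_j\wedge(dH)^{\mathcal E}\equiv0$ modulo $\mathbb CH$, for each $j$. Since $k\ge2$, the form $(dH)^{\mathcal E}$ takes values in $\mathbb CH$. So $\mathcal F\oplus\mathbb CH$ is a constant subspace $\mathbb C^{k+1}$.

Let $x'$ be the projection of the position vector to this subspace, and let $\eta=H/|H|^2$. Then
$$(d\eta)^{\mathcal F}=-\sum\omega_jf_j=-(dx')^{\mathcal F}.$$
Thus $d(x'+\eta)=\vartheta\eta$ for a complex 1-form $\vartheta$. Differentiating gives $\vartheta\wedge\omega_j=0$ for all $j$, so $\vartheta=0$. After a translation, $x'=-\eta$.

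Both distributions are integrable. Choose product coordinates $(t,y)$, with $t$ along $E$ and $y$ along $F$. The line $\mathbb CH$ is independent of $t$, so $x'=w_1\varphi(y)$, where $\varphi=x'/|x'|$ on one fixed leaf of $F$. Now $\partial_yx'$ lies in $F$ and is Hermitian orthogonal to $x'$. This makes $\varphi$ Legendrian and $w_1$ independent of $y$. The remaining component of the position vector is independent of $y$, because $F\subset\mathbb C^{k+1}$. ∎

**Proposition 2.2.** *Let $e_0$ be a unit field on $L$ such that $C$ vanishes on $e_0^\perp$. Suppose that*
$$A_Xe_0=hX,\qquad\nabla_Xe_0=\lambda hX\qquad(X\perp e_0),$$
*where $\lambda$ is a function and $h$ is a symmetric endomorphism of $e_0^\perp$ of rank at least 2. Then $L$ is locally of type V.*

**Proof.** The distribution $e_0^\perp$ is integrable. Its leaves $N_t$ have second fundamental form $\sqrt{1+\lambda^2}\,\langle hX,Y\rangle\nu$ in $\mathbb C^4$, where
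$$\nu=\frac{-\lambda+i}{\sqrt{1+\lambda^2}}\,e_0=:e^{i\chi}e_0 .$$
Moreover $D_X\nu=X(\chi)J\nu-\sqrt{1+\lambda^2}\,hX$. The $J\nu$-component of the Codazzi equation of a leaf is $X(\chi)hY=Y(\chi)hX$. As $h$ has rank at least 2, we get $\lambda=\lambda(t)$. Each $N_t$ is then a hypersurface, with normal $\nu$, of an affine Lagrangian plane.

Parametrize these planes by $x\mapsto U_tx+b_t$, with $x\in\mathbb R^4$ and $U_t$ unitary. After composing with a path of Euclidean motions of $\mathbb R^4$, we have $U^{-1}\dot U=iB$ and $U^{-1}\dot b=ic$, with $B$ real symmetric and $c$ real.

An orthogonal trajectory of the leaves has velocity $U(\dot x+i(Bx+c))$. This is a nonzero real multiple of $(\lambda+i)\nu$. Hence $Bx+c$ is a nonzero normal of $N_t$, and $\dot x=\lambda(Bx+c)$. So $N_t$ is open in a quadric
$$q_t(x)=\tfrac12\langle Bx,x\rangle+\langle c,x\rangle+d=0,$$
and $\dot q+\lambda|\operatorname{grad}q|^2$ vanishes on $N_t$.

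The quadric is irreducible, since $N_t$ lies in no hyperplane. Therefore $\dot q+\lambda|\operatorname{grad}q|^2=\mu(t)q$. A change of parameter from $t$ to $t'$ multiplies $q$ by $dt/dt'$, so we can arrange $\mu=0$. This gives
$$\dot B=-2\lambda B^2,\qquad\dot c=-2\lambda Bc,\qquad\dot d=-\lambda|c|^2 .$$

Choose coordinates with $U_0=1$, $b_0=0$ and $B_0=\operatorname{diag}(m_j)$. We can also arrange that either $c_0=0$, or $m_4=0$ and $c_0=(0,0,0,\epsilon)$ with $\epsilon\ne0$. Then $c$ is constant and
$$B=\operatorname{diag}(m_j/r_j^2),\qquad r_j^2=1+2m_j\int_0^t\lambda .$$
So $U$ is diagonal, and $w_j=r_jU_{jj}$ satisfies $\dot w_j=(\lambda+i)m_j/\bar w_j$.

Put $x_j=r_jy_j$ when $c=0$. The quadric becomes $\sum m_jy_j^2=\text{const}$. When $c\ne0$, make this substitution for $j\le3$ and put $y_4=x_4+d/\epsilon$. The quadric becomes $\sum m_jy_j^2+2\epsilon y_4=0$. In this case $w_4=1$ and $z_4=y_4+\beta$, with $\dot\beta=(\lambda+i)\epsilon$.

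Finally, the phase of $L$ is that of $\pm(\lambda+i)\prod w_j$. After a constant rotation of $z_1$, the function $\lambda+i$ is thus a real multiple of $\prod\bar w_j$. Reparametrizing $t$, and dividing the $m_j$ by $\epsilon$ in the second case, gives type V. ∎

## 3. Second order families

### 3.1 Subgroups of $SO(4)$

The following weight argument is that of [I]. Here $z_1,z_2$ are complex coordinates on $\mathbb R^4$.

**Proposition 3.1.** *Suppose that the stabilizer $\Gamma\subset SO(4)$ of a traceless cubic $C$ has more than two elements. Up to conjugacy in $O(4)$, it contains one of the groups*
$$\langle\operatorname{diag}(e^{2\pi i/3},1)\rangle,\qquad\langle e^{2\pi i/3}\operatorname{Id}\rangle,\qquad\langle\operatorname{diag}(e^{2\pi i/5},e^{4\pi i/5})\rangle,$$
*or the group $\mathbb Z_2\times\mathbb Z_2$ of even sign changes of three real coordinates.*

**Proof.** Elements of order 3 give the first two groups, so assume there are none. Then $\Gamma$ contains no circle and is finite. Also $-1\notin\Gamma$, since $C\ne0$.

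The weights of cubic monomials under the maximal torus are, up to sign,
$$(1,0),\ (3,0),\ (0,1),\ (0,3),\ (2,\pm1),\ (1,\pm2).$$
Let an element of prime order $p\ge5$ have angles $2\pi(m,n)/p$. If $m$ or $n$ is zero modulo $p$, then $C$ is invariant under a circle. Otherwise only the last four weights can occur in $C$. At least two must occur, again because $\Gamma$ contains no circle. This forces $4\equiv\pm1\pmod p$. So $p=5$, and we have the third group.

If there is no such element, $\Gamma$ is a 2-group and contains $\mathbb Z_4$ or $\mathbb Z_2\times\mathbb Z_2$. An element of order 4 is conjugate to $\operatorname{diag}(i,\pm1)$. The plus sign forces invariance under a circle. With the minus sign, $C=x_3q+x_4q'$, where $q,q'$ are traceless quadratics in $x_1,x_2$. The singular value decomposition puts $C$ in the form $bx_3(x_1^2-x_2^2)+sx_1x_2x_4$, which is invariant under the fourth group.

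Lastly, the nontrivial elements of a subgroup $\mathbb Z_2\times\mathbb Z_2$ of $\Gamma$ have trace zero. So it acts by the regular representation, which is the fourth group. ∎

For each of the four groups, the cubics invariant under some conjugate of it form a closed set. Under the hypothesis of Theorem 1.1, every open subset of $L$ therefore contains a smaller one on which a single group works at each point.

The frames in which $C$ is invariant under that group form an analytic subset of the frame bundle. Sard's theorem, applied to its strata, gives a local section. So after shrinking we have an analytic frame of this kind.

In Sections 3.2 and 3.3, complex vectors belong to the abstract complexification of $TL$, and all tensors are extended complex multilinearly.

### 3.2 Symmetry at least $\mathbb Z_3$

**Theorem 3.2.** *Suppose that $C$ is invariant under rotation by $2\pi/3$ in a plane field $F$. After shrinking, $L$ is of type I, II, III or IV.*

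**Proof.** Let $E=F^\perp$. Invariance gives (2). Choose a null frame $f,\bar f$ of $F$ with $\langle f,\bar f\rangle=1$ and with $\alpha=C(f,f,f)$ real. Note that $C(f,f,\bar f)=0$.

For $\xi\in E$, define a symmetric endomorphism $M(\xi)$ of $E$ by
$$\langle M(\xi)Y,Z\rangle=C(\xi,Y,Z)-\langle\xi,Y\rangle\langle v,Z\rangle-\langle v,Y\rangle\langle\xi,Z\rangle .$$
Since $C$ is traceless, $\operatorname{tr}M(\xi)=-4\langle v,\xi\rangle$.

*Case 1: the map $\xi\mapsto M(\xi)$ is injective.* Put $\tau(X)=(\nabla_Xf)^E$ and $\bar\tau(X)=(\nabla_X\bar f)^E$. For $Y,Z\in E$,
$$Q(X,Y,Z,f)=-\langle M(\tau X)Y,Z\rangle,\quad Q(X,f,f,Y)=\alpha\langle Y,\bar\tau X\rangle,\quad Q(X,f,f,\bar f)=-2\langle v,\tau X\rangle .$$
Write $P=\tau|_E$, $\rho=\tau(f)$ and $h=\tau(\bar f)$. The symmetry of $Q$ gives
$$\alpha\bar P=-M(\rho),\quad \alpha\langle Y,\bar\rho\rangle=-2\langle v,PY\rangle,\quad M(PY)Z=M(PZ)Y,\quad M(h)=M(\bar h). \tag{3}$$
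In particular $h$ is real.

Suppose $\alpha\ne0$. Let $\xi$ be the real or imaginary part of $\bar\rho$, and let $N=M(\xi)$. Then (3) gives
$$Nv=\tfrac12\alpha^2\xi,\qquad M(N\xi)Z=M(NZ)\xi .$$
Take the trace of the second identity in $Z$. The left side gives $-4\langle Nv,\xi\rangle$. The right side gives $|N|^2+\langle Nv,\xi\rangle+4\langle v,\xi\rangle^2$. Hence
$$|N|^2+\tfrac52\alpha^2|\xi|^2+4\langle v,\xi\rangle^2=0 .$$
So $\rho=0$ and $P=0$.

Suppose $\alpha\equiv0$. If $v\equiv0$, then $F\subset\ker C$ and $L$ is of type II. Otherwise (3) gives $\rho=0$ and $PY=\ell(Y)n$, where $n\in E$ is a real unit vector orthogonal to $v$. It also gives $\ell(Y)M(n)Z=\ell(Z)M(n)Y$. But $M(n)$ is a nonzero real traceless symmetric $2\times2$ matrix, so it is invertible. Thus $\ell=0$.

Apart from type II, we have shown that $P=0$, $\rho=0$ and $h$ is real. These are the hypotheses of Lemma 2.1. So $L$ is a product of SL surfaces or is of type III.

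*Case 2: $M(n)=0$ for a unit field $n\in E$.* Then $n\perp v$. If $v\equiv0$, then $C|_E$ is traceless and has a kernel, so it vanishes and $L$ is of type II.

Otherwise write $v=re_0$ with $e_0$ a unit vector and $r>0$, and let $W=e_0^\perp\subset TL$. The equation $M(n)=0$ gives, for $Y,Z\in W$,
$$C(e_0,e_0,e_0)=-3r,\qquad C(e_0,e_0,Y)=0,\qquad C(e_0,Y,Z)=r\langle Y,Z\rangle .$$
It also shows that $n$ lies in the kernel of the traceless cubic $C'=C|_W$. Let $A'_Y$ be the endomorphisms of $W$ defined by $C'$.

Put $\theta X=\nabla_Xe_0$ and $p=\theta e_0$. Then
$$Q(X,e_0,e_0,e_0)=-3X(r),\qquad Q(X,e_0,e_0,Y)=-5r\langle\theta X,Y\rangle,$$
$$Q(X,e_0,Y,Z)=X(r)\langle Y,Z\rangle-C'(\theta X,Y,Z).$$
The symmetry of $Q$ gives
$$3Y(r)=5r\langle p,Y\rangle,\qquad 5r\,\theta|_W=A'_p-e_0(r)\operatorname{Id}.$$
Tracing $Q(p,e_0,Y,Z)=Q(Y,e_0,p,Z)$ over $W$ now gives
$$\tfrac{10}3r|p|^2=-\frac{|A'_p|^2}{5r}.$$
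So $p=0$, and $\theta|_W$ is a multiple of the identity. Lemma 2.1 applies to the splitting $\mathbb Re_0\oplus W$. Since $C'$ has a kernel, $L$ is of type IV. ∎

**Remark.** In the notation of [I], Case 2 with $s\neq0$ is the special case $v=0$, $u=3s$. The two families left unfinished there fall under Case 1, and so are of type III.

**Theorem 3.3.** *Suppose that $C$ is invariant under $\exp(2\pi I/3)$, where $I$ is an orthogonal almost complex structure on $L$. After shrinking, $L$ is of type I or II.*

**Proof.** The cubic has only components of types $(3,0)$ and $(0,3)$. Let $u_1,u_2$ be a unitary frame of type $(1,0)$, and let $\tau=\langle\nabla\bar u_1,\bar u_2\rangle$. For $Y,Z$ of type $(1,0)$,
$$Q(X,Y,Z,\bar u_1)=-\tau(X)C(Y,Z,u_2),\qquad Q(X,Y,Z,\bar u_2)=\tau(X)C(Y,Z,u_1).$$
By the symmetry of $Q$, both $\tau(\bar u_1)u_1+\tau(\bar u_2)u_2$ and $\tau(u_1)u_2-\tau(u_2)u_1$ lie in the kernel of $C$. If $\tau\neq0$, that kernel contains a real plane, and $L$ is of type II.

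If $\tau\equiv0$, then $\nabla I=0$. Extend $I$ to $TL\oplus JTL$ by $IJ=-JI$. Since $A_XI=-IA_X$, this extension is $D$-parallel. So $L$ is of type I. ∎

### 3.3 Symmetry of order 5

The cubics fixed by the third group are $\operatorname{Re}(\alpha z_1^2\bar z_2+\alpha'z_1z_2^2)$. If $\alpha\alpha'=0$, there is also a symmetry of order 3.

**Theorem 3.4** (cf. [I])**.** *No SL 4-fold has a cubic of this form with $\alpha\alpha'\ne0$ throughout an open set.*

**Proof.** Take eigenvectors $u_k$, indexed by the nonzero $k\in\mathbb Z_5$, with $\bar u_k=u_{-k}$ and $\langle u_j,u_k\rangle=\delta_{j,-k}$. The nonzero components of $C$ are $c_k=C(u_k,u_k,u_{-2k})$, and $c_{-k}=\bar c_k$.

Put $\beta_k=\langle\nabla u_k,u_{2k}\rangle$. Writing indices for frame vectors, we have
$$Q(\cdot,k,k,k)=-3c_k\beta_k,\qquad Q(\cdot,k,3k,4k)=-c_{3k}\beta_k,$$
$$Q(\cdot,2k,2k,4k)=2c_{4k}\beta_k,\qquad Q(\cdot,2k,3k,3k)=c_{3k}\beta_k .$$
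The components $1112$ and $1234$ of $Q$ give
$$3c_1\beta_1(u_2)=-2c_2\beta_3(u_1),\qquad c_3\beta_1(u_2)=c_4\beta_3(u_1).$$
Since $3|c_1|^2+2|c_2|^2>0$, we get $\beta_1(u_2)=0$. The components $2333$ and $2234$ give
$$\beta_1(u_3)=-3\beta_3(u_2),\qquad -c_4\beta_3(u_2)=2c_4\beta_1(u_3)=c_2\beta_4(u_4).$$
So these three coefficients vanish as well.

The equations keep their form when all indices are multiplied by a nonzero element of $\mathbb Z_5$. Hence every $\beta_k$ vanishes, and the plane field spanned by $u_1,u_4$ is parallel. This contradicts the Gauss equation, which gives $\langle R(u_1,u_2)u_4,u_3\rangle=|c_1|^2$. ∎

### 3.4 Symmetry at least $\mathbb Z_2\times\mathbb Z_2$

The invariant cubics are
$$C=a_0\omega_0^3+3\omega_0\sum_{j=1}^3a_j\omega_j^2+6s\,\omega_1\omega_2\omega_3,\qquad a_0=-a_1-a_2-a_3. \tag{4}$$
Throughout, $(j,k,l)$ is a cyclic permutation of $(1,2,3)$. Two special cases have a symmetry of order 3:

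- **(T)** $a_1=a_2=a_3$. Here one can permute $e_1,e_2,e_3$ cyclically.
- **(H)** $a_k=-a_l=\pm s$ for some $j$. Here $C=\operatorname{Re}(-a_j\zeta^3+3a_k\zeta\zeta'^2)$, with $\zeta=\omega_0+i\omega_j$ and $\zeta'=\omega_k\mp i\omega_l$.

**Theorem 3.5.** *Suppose that $C$ has the form (4) in a frame field. If $s\equiv0$, then after shrinking $L$ is of type II or V. Wherever $s\neq0$, either (T) or (H) holds.*

**Proof.** Write
$$\nabla e_0=\sum\theta_je_j,\qquad\nabla e_j=-\theta_je_0+\psi_le_k-\psi_ke_l .$$
Then $Q(\cdot,0,j,j)=da_j$ and $Q(\cdot,1,2,3)=ds$. Furthermore
$$Q(\cdot,0,0,j)=(a_0-2a_j)\theta_j,\qquad Q(\cdot,j,j,j)=3a_j\theta_j,\qquad Q(\cdot,0,k,l)=-s\theta_j+(a_k-a_l)\psi_j,$$
$$Q(\cdot,j,k,k)=a_k\theta_j-2s\psi_j,\qquad Q(\cdot,j,l,l)=a_l\theta_j+2s\psi_j .$$

The Codazzi equations split the 24 connection coefficients into four blocks of six. Block 0 consists of $x_j=\theta_j(e_j)$ and $y_j=\psi_j(e_j)$. They satisfy
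$$e_0(a_j)=(a_0-2a_j)x_j,\qquad e_0(s)=-sx_j+(a_k-a_l)y_j,\qquad a_lx_k-a_kx_l=2s(y_k+y_l). \tag{5}$$
Block 1 consists of
$$p=\theta_1(e_0),\quad q=\psi_1(e_0),\quad u=\theta_3(e_2),\quad U=\psi_3(e_2),\quad w=\theta_2(e_3),\quad W=\psi_2(e_3).$$
Blocks 2 and 3 are obtained from it by cyclic permutation. Put
$$(a,b,c)=(a_1,a_2,a_3),\qquad\sigma=b+c,\qquad\delta=b-c,\qquad z=a+2\sigma .$$
The equations of block 1 are
$$
\begin{aligned}
&e_1(a)=3ap,\qquad e_1(s)=au-2sU=aw+2sW,\\
&e_1(b)=bp-2sq=-su+(a-b)U,\\
&e_1(c)=cp+2sq=-sw+(c-a)W,\\
&sp-\delta q=(z-\delta)u=(z+\delta)w,\\
&2sU=b(3w-u),\qquad 2sW=c(w-3u).
\end{aligned} \tag{6}
$$

**The case $s\equiv0$.** If at most one of $a,b,c$ is nonzero, $L$ is of type II. Otherwise the equations
$$a(u-w)=b(3w-u)=c(w-3u)=0$$
give $u=w=0$, and the same holds in blocks 2 and 3. By (5), $x_j=\lambda a_j$ for some function $\lambda$. Proposition 2.2 now applies with $h=\operatorname{diag}(a_j)$, and $L$ is of type V.

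**The case $s\ne0$.** We assume that (T) and (H) fail throughout an open set, and derive a contradiction in four steps. Put
$$S=4s^2,\qquad T=\delta^2,\qquad\tau=a/\sigma\ \ (\text{if }\sigma\ne0).$$

***Step 1. If block 1 is nonzero, then after shrinking one of the following holds.***

(i) $a=\sigma=0$, $\delta\neq0$, and $T/S$ is nonconstant.

(ii) $\sigma\delta\neq0$, $\tau$ is nonconstant, and
$$S=\frac{12\tau}{\tau-2}\,\sigma^2,\qquad T=-\frac{3(\tau+2)}{\tau-2}\,\sigma^2 .$$

(iii) $b=c=-a/4$, $s^2=10b^2$, $p=q=0$, $w=-u\ne0$, and $e_1$ annihilates $a,b,c,s$.

Suppose first that $u=w=0$. Then $U=W=0$, $bp=2sq=-cp$ and $sp=\delta q$. A nonzero solution $(p,q)$ forces $b=-c=\pm s$, which is (H). So $(u,w)\ne0$.

Suppose that $\delta\equiv0$. Then $e_1(b)=e_1(c)$ gives $q=0$, and (6) becomes
$$sp=zu=zw,\qquad 2bsp=(u+w)\big(b(a-b)-s^2\big),\qquad (u-w)\big(s^2+2b(a-b)\big)=0 .$$
If $z\ne0$, then $u=w$ and $s^2+5b^2=0$, which is impossible. If $z\equiv0$, then $p=0$, $w=-u$ and $s^2=10b^2$. Also $sU=-2bu$, so $e_1(s)=0$. This is (iii).

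From now on $\delta\neq0$. By (6), there is a function $\kappa\ne0$ such that
$$u=\kappa s(z+\delta),\quad w=\kappa s(z-\delta),\quad U=\kappa b(a+4c),\quad W=-\kappa c(a+4b). \tag{7}$$
Put $V=e_1/\kappa$, $\hat p=p/\kappa$ and $\hat q=q/\kappa$. Substituting (7) into (6) gives
$$Va=3a\hat p,\qquad V\sigma=\sigma\hat p,\qquad VS=\xi S,\qquad VT=\eta T, \tag{8}$$
where
$$\xi=2z(a-\sigma)+4T,\qquad\eta=2(a^2-a\sigma-\sigma^2)+2T-S .$$
It also gives $\delta\hat q=s(\hat p-z^2+T)$ and
$$2\sigma\hat p=-zS+\sigma z(2a-\sigma)+(2\sigma-5a)T, \tag{9}$$
$$(S-T)\hat p=S(z^2-T)-\tfrac12T\eta. \tag{10}$$
Here (9) comes from $V(b+c)$, and (10) comes from $V(b-c)$ after eliminating $\hat q$. We will also use
$$V\log(T/S)=\eta-\xi=2\sigma^2-4a\sigma-S-2T. \tag{11}$$

If $\sigma\equiv0$, then (9) gives $a=0$, and (11) shows that $T/S$ is nonconstant. This is (i).

Now let $\sigma\ne0$. Eliminating $\hat p$ from (9) and (10) gives
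$$G:=zS^2+(4a-5\sigma)ST-5aT^2+5\sigma^2(zS+aT)=0 .$$
We differentiate this relation along $V$. Regarding $G$ as a polynomial in $a,\sigma,S,T$, we have
$$3aG_a+\sigma G_\sigma=3G+2\sigma\big(5ST-2S^2+5a\sigma(S+T)\big).$$
Expanding with (8) and (9) then yields
$$VG=\big(3\hat p+4a^2+a\sigma-4\sigma^2+\tfrac75S+4T\big)G+\tfrac35SG_1,$$
where
$$G_1=zS^2+(10\sigma-a)ST-5\sigma z(2a+3\sigma)S-40a^2\sigma T .$$
So $G_1=0$ as well. With $t=T/S>0$, the equations $G_1=0$ and $G-G_1=0$ read
$$
\begin{aligned}
S\big(z+(10\sigma-a)t\big)&=5\sigma\big(z(2a+3\sigma)+8a^2t\big),\\
St\,(at-a+3\sigma)&=\sigma\big(2z^2+a(\sigma+8a)t\big).
\end{aligned}\tag{12}
$$
Eliminating $S$ gives a cubic in $t$, which factors:
$$(4\tau t+\tau+2)\,K=0,\qquad K=10\tau^2t^2+(5+14\tau-8\tau^2)t-2(\tau+2)^2. \tag{13}$$
We record one value. At $\tau=0$, equations (11)–(13) give
$$t=\tfrac85,\qquad S=\tfrac53\sigma^2,\qquad \eta-\xi=-5\sigma^2. \tag{14}$$

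*The function $\tau$ is not constant.* Suppose it is. Then $t$ is constant by (13), so $\xi=\eta$. By (14), $\tau\ne0$. Since $V\tau=2\tau\hat p$, we get $\hat p=0$. By (11), $S/\sigma^2$ is constant, so $\xi=\eta=0$.

Now (10) gives $T=z^2$. The equation $\xi=0$ then gives $a=-\sigma$ and $T=\sigma^2$, and (11) gives $S=4\sigma^2$. Thus $\{b,c\}=\{\sigma,0\}$, $a=-\sigma$ and $s^2=\sigma^2$. This is (H), which was excluded.

*The factor $K$ does not vanish identically.* For $\tau\ne0,-2$, the polynomial $K$ has exactly one positive root $t(\tau)$. Its discriminant in $t$ is positive for all real $\tau$. The root therefore extends analytically to the whole real line, with $t(0)=8/5$.

Suppose $K\equiv0$. By (12) and (9), the quantities $S/\sigma^2$, $T/\sigma^2$ and $\hat p/\sigma^2$ are then given by meromorphic functions of $\tau\in\mathbb R$ that are regular at $0$. The chain rule gives
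$$2\tau\,\frac{\hat p}{\sigma^2}\,\frac{t'(\tau)}{t(\tau)}=\frac{\eta-\xi}{\sigma^2}$$
on an interval of values of $\tau$, and hence identically in $\tau$. At $\tau=0$, by (14), this says $0=-5$.

So $4\tau t+\tau+2=0$, and (12) gives (ii). This completes Step 1.

For later use, (9) and (10) give the following values:
$$\text{in (i):}\quad (S-T)\hat p=-\tfrac12T(S+2T),\qquad bc=-\tfrac14T;$$
$$\text{in (ii):}\quad \hat p=(\tau+1)(\tau+2)\sigma^2,\qquad bc=\frac{\tau+1}{\tau-2}\,\sigma^2. \tag{15}$$

***Step 2. At most one of blocks 1, 2, 3 is nonzero.***

Suppose that blocks 1 and 2 are both nonzero, and apply Step 1 to each. The point $[a:b:c:s]$ is constant in (iii) and nonconstant in (i) and (ii). Also $a_0\equiv0$ in (i), while $a_0\not\equiv0$ in (ii). So the two blocks fall under the same alternative.

Alternative (i) for both gives $a=b=c=0$, contradicting $\delta\ne0$. Alternative (iii) for both gives $a=-4b$ and $b=-4a$, contradicting $s\neq0$.

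In alternative (ii), formula (15) can be rewritten as
$$3abc=-a_0\big((b+c)^2+2bc\big).$$
Subtracting the corresponding formula for block 2 gives $(b-a)(a+b+4c)=0$. Either factor makes $\delta/\sigma$ an affine function of $\tau$. This is incompatible with $(\delta/\sigma)^2=3(2+\tau)/(2-\tau)$, since $\tau$ is nonconstant.

***Step 3. Blocks 1, 2, 3 all vanish.***

By Step 2 we may assume that blocks 2 and 3 vanish. Then $e_2$ and $e_3$ annihilate $a,b,c,s$. So does their bracket
$$[e_2,e_3]=(w-u)e_0+(y_2+y_3)e_1. \tag{16}$$
Evaluating the Gauss equations (1) for $\theta_1$ and $\psi_1$ on $(e_2,e_3)$ gives
$$p(u-w)-x_1(y_2+y_3)=wU+uW-x_2y_3-x_3y_2-s\delta, \tag{17}$$
$$q(u-w)-y_1(y_2+y_3)=uw+UW-x_2x_3-y_2y_3+s^2-bc. \tag{18}$$
Suppose that block 1 is nonzero.

In alternative (iii), equation (16) shows that $e_0(a)=0$. Since $a_0-2a=10b\ne0$, (5) gives $x_1=0$. Thus $\theta_1=0$. Equation (1) for $\theta_1$ on $(e_0,e_1)$ then gives $0=a(a-a_0)=24b^2$, a contradiction.

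In alternatives (i) and (ii), equation (16) shows that $e_0=\mu V$ on the functions $a,b,c,s$, where $\mu=(y_2+y_3)/(2s\delta)$. By (5),
$$(z+\delta)x_2=-\mu Vb,\qquad(z-\delta)x_3=-\mu Vc,\qquad cx_2-bx_3=S\delta\mu .$$
Eliminate $x_2$ and $x_3$, using $Vb=b\hat p-2s\hat q$ and $Vc=c\hat p+2s\hat q$. The result is $\mu\Delta=0$, where
$$\Delta=ST(z^2-T)-2bc\,T\hat p-\tfrac12S(\sigma z+T)(\hat p-z^2+T).$$
By (15),
$$\Delta=\tfrac14T^2(2T-5S)\ \text{ in (i)},\qquad \Delta=\frac{4\sigma^4T(\tau+1)(\tau+2)(2\tau^2+1)}{(\tau-2)^2}\ \text{ in (ii)}.$$
Neither expression vanishes identically, so $\mu=0$.

In both alternatives $z^2\not\equiv T$, so $x_2=x_3=0$. The equation $e_0(s)=0$ gives $(c-a)y_2=(a-b)y_3=0$. Since $y_2+y_3=0$ and $b\ne c$, it follows that $y_2=y_3=0$.

Substituting (7) into (17) and (18) now gives
$$\kappa^2\big(\tfrac12\xi-2\hat p\big)=1,$$
$$\kappa^2\big(\tfrac12S\hat p-\tfrac34S(z^2-T)+bc(a^2+4a\sigma+16bc)\big)=s^2-bc .$$
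Therefore
$$\Delta':=\tfrac12S\hat p-\tfrac34S(z^2-T)+bc(a^2+4a\sigma+16bc)-(s^2-bc)\big(\tfrac12\xi-2\hat p\big)=0 .$$
But (15) gives
$$(S-T)\Delta'=-\tfrac14T(S+2T)^2\ \text{ in (i)},\qquad \Delta'=-\frac{4\sigma^4(\tau+1)(\tau+2)}{\tau-2}\ \text{ in (ii)}.$$
Neither vanishes identically. So block 1 is zero.

***Step 4. Block 0 alone is impossible.***

Equations (17) and (18) now hold with block 1 equal to zero, and so do their cyclic permutations. Put
$$\zeta_j=x_j+ia_j,\qquad\rho_j=y_j+is\neq0,\qquad n_j=y_k+y_l .$$
Together with (5), those equations take the form
$$\rho_k(\zeta_l-\zeta_j)=\bar\rho_l(\zeta_j-\zeta_k), \tag{19}$$
$$\bar\zeta_k\zeta_l=y_jn_j-y_ky_l+s^2+2is\,n_j. \tag{20}$$
Since (T) fails, some difference $\zeta_j-\zeta_k$ is nonzero. By (19), all three are nonzero. Multiplying the three equations (19) shows that $\rho_1\rho_2\rho_3$ is real, that is,
$$y_1y_2+y_2y_3+y_3y_1=s^2 .$$
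It follows that
$$|\rho_j|^2=n_kn_l,\qquad\rho_k\rho_l=-n_j\bar\rho_j,\qquad\bar\zeta_k\zeta_l=2n_j\rho_j .$$
Multiplying (19) by $\bar\zeta_k$ and using these relations gives $|\zeta_k|^2=4n_jn_l=4|\rho_k|^2$. Hence
$$2|n_j\rho_j|=|\zeta_k\zeta_l|=4|\rho_k\rho_l|=4|n_j\rho_j| .$$
This forces $\rho_k\rho_l=0$, a contradiction. ∎

**Remark.** The $O(2)$ family of [I] has a cubic of the form (4), with $s=0$ and two of the $a_j$ equal and nonzero. It therefore consists of evolving quadrics.

### 3.5 Proof of Theorem 1.1

Suppose the stabilizer has more than two elements everywhere. By Section 3.1, every open subset of $L$ contains a smaller one carrying a frame adapted to one of the four groups. Theorems 3.4 and 3.5 show that, after shrinking, either $L$ is of type II or V, or there is a symmetry of order 3 at each point. In the latter case Theorems 3.2 and 3.3 apply. So the points that have a neighborhood of one of the five types form a dense open set.

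Conversely, Examples 1–3 give a stabilizer with more than two elements on that dense set. By Proposition 3.1 this is a closed condition, so it holds everywhere. ∎

### 3.6 Symmetry $\mathbb Z_2$

The hypothesis of Theorem 1.1 cannot be weakened to a nontrivial stabilizer.

**Proposition 3.6.** *There are SL 4-folds, depending on two functions of one variable, whose cubic has stabilizer exactly $\mathbb Z_2$ at every point.*

**Proof.** Following [CU], consider the image of $(w_1u_1,w_2u_2)$, where $u_1,u_2$ range over the unit circle of $\mathbb R^2\subset\mathbb C^2$. Here $(w_1,w_2)$ is a Lagrangian surface in $(\mathbb C^*)^2$ on which $w_1w_2\,dw_1\wedge dw_2$ has constant phase. As in Example 2, the image is SL and
$$C=C_E+3\langle v_1,\cdot\rangle\omega_3^2+3\langle v_2,\cdot\rangle\omega_4^2 .$$
In this formula $E$ is the tangent plane of the surface, $C_E$ is a cubic on $E$, and $h_j+Jv_j$ is the curvature vector of the $j$-th circle, with $h_j,v_j\in E$. Traceless cubics of this form make up a 6-dimensional space $\mathcal W$. They are invariant under each of the sign changes of $\omega_3$ and $\omega_4$.

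Every element of $\mathcal W$ with $v_1,v_2\ne0$ occurs at a point of such a 4-fold. Indeed, the two curvature vectors can be any nonzero Hermitian orthogonal pair. To obtain one, take $h_1\ne0$ orthogonal to $v_1$ and solve two linear equations for $h_2$. Write the surface as a gradient graph over $E$. Its equation is then an analytic elliptic scalar equation of second order, whose first derivative at the base point says only that $C$ is traceless. The Cauchy–Kovalevskaya theorem gives solutions with the prescribed cubic, depending on two functions of one variable.

It remains to count dimensions. A generic element of $\mathcal W$ has finite stabilizer, since $\operatorname{Re}(z_1^3+z_2^3)$ does. At such an element, the five infinitesimal rotations that do not preserve $E$, $e_3$ and $e_4$ give independent directions transverse to $\mathcal W$. So the orbits through any open subset of $\mathcal W$ sweep out a set of dimension 11.

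On the other hand, the fixed spaces of the four groups in Proposition 3.1 have dimensions $6,8,4,4$. Their centralizers have codimensions $4,2,4,6$. Hence the cubics whose stabilizer has more than two elements form a closed set of dimension at most 10. A generic element of $\mathcal W$ therefore has stabilizer $\mathbb Z_2$, and this persists near the base point. ∎

**Open Problem.** The SL 4-folds with stabilizer exactly $\mathbb Z_2$ remain to be classified, and I have not been able to do this. There are sources of an involution besides Proposition 3.6. One is Mironov's sweeping of an intersection of two real quadrics by a 2-torus [M]. Another is the product of a line with any SL 3-fold whose cubic is invariant under a reflection. The problem thus contains the extension of Bryant's theorem from $SO(3)$ to $O(3)$.
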